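\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator\Trdeg{Trdeg}
\newcommand\pcnt{\mathcal{Z}_P}
\newcommand\kk{{\Bbbk}}
\newcommand\fg{\mathfrak g}
\newcommand\bs{\mathbf s}
\newcommand\bt{\mathbf t}

\begin{document}

\title{Cancellation for graded Poisson algebras with small center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gaddis, Wang, and Yee that nontrivial
quadratic Poisson algebras in three variables, their Veronese subalgebras, and
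the Poisson algebras of non-abelian Lie algebras of dimension at most three are
cancellative. One elementary argument covers all three families. It shows that,
in characteristic zero, a connected graded Poisson domain is strongly
cancellative whenever its Poisson center has transcendence degree at most one.
\end{abstract}

\maketitle

\section{Introduction}

The Zariski cancellation problem asks to what extent an algebra $A$ is
determined by the polynomial ring $A[t]$. Abhyankar, Eakin, and Heinzer settled
it for coordinate rings of affine curves \cite{AEH}. For noncommutative algebras,
work of Bell and Zhang \cite{BZ} showed that a small center favors cancellation,
and Tang, Venegas Ram\'irez, and Zhang went on to treat the non-PI
Artin--Schelter regular algebras of dimension three \cite{TVZ}. A survey is
given in \cite{HTW}.

The problem was posed for Poisson algebras by Gaddis and Wang \cite{GW}. Gaddis,
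Wang, and Yee then proved cancellation for quadratic and linear brackets in three
variables \cite[Theorem 1.1]{GWY}. Their proof, the only earlier one known to us,
follows the plan of \cite{TVZ}. It separates cases according to the Poisson
center and the global dimension of certain factor rings, and it relies on the
theory of Poisson discriminants from \cite{GW}. The quadratic case is finished by
classifying the brackets that have a central variable, the Veronese case by a
result on graded isolated singularities, and the linear case by going through
Bianchi's list of Lie algebras.

The purpose of this paper is to prove their theorem without any of these tools.
In Section \ref{sec.main} we obtain it in the form below, in which the base field
need not be algebraically closed and any number of variables can be cancelled.
The results of \cite{GWY} on skew cancellation are a separate matter and are not
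considered here.

\begin{theorem}\label{thm.intro}
Let $\kk$ be a field of characteristic zero.
\begin{enumerate}
\item (Corollary \ref{cor.veronese}) If $A=\kk[x,y,z]$ carries a nonzero
quadratic Poisson bracket, then $A$ and all of its Veronese subalgebras
$A^{(d)}$, $d\ge1$, are strongly Poisson cancellative.
\item (Corollary \ref{cor.lie}) If $\fg$ is a non-abelian Lie algebra with
$\dim\fg\le3$, then $S(\fg)$ with the Kostant--Kirillov bracket is strongly
Poisson cancellative.
\end{enumerate}
\end{theorem}

Both parts are instances of a single statement. In it the bracket may be
homogeneous of any degree, and $A$ is not assumed to be noetherian or generated in
degree one.

\begin{theorem}[Theorem \ref{thm.main}]
Over a field of characteristic zero, every connected graded Poisson domain whose
Poisson center has transcendence degree at most one is strongly Poisson
cancellative.
\end{theorem}

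The proof turns on one question. Given
$A[t_1,\dots,t_n]=B[s_1,\dots,s_n]$, do the derivations $\partial/\partial s_i$
preserve the ideal generated by the Poisson central elements of $A$ of positive
degree? If they do, then $A$ and $B$ have the same Poisson center. If they do not,
then a homogeneous component of one of them splits off the Poisson center of $A$
as a tensor factor $\kk[u]$. Cancellation is immediate in either case.

This dichotomy is what replaces the discriminants and the classifications; the
other ingredients are known. The slice theorem with a central slice was applied
to cancellation by Bell, Hamidizadeh, Huang, and Venegas \cite[Section 3]{BHHV}.
That equality of centers leads to cancellation is the principle of
$Z$-retractability used in \cite{GW,TVZ}, and the last step of our second case is
the tensor product argument of \cite[Lemma 3.2]{TVZ} and \cite[Lemma 3.3]{GWY}.

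Section \ref{sec.background} fixes terminology and proves the four standard
lemmas that we need, so that no result from the literature is assumed in the
proof of either theorem. In Section \ref{sec.questions} we record the associative
analogue and pose two questions.

\section{Background}\label{sec.background}

The base field $\kk$ has characteristic zero throughout. Algebras are unital, and
homomorphisms, derivations, unadorned tensor products, and the transcendence
degree $\Trdeg$ are taken over $\kk$. We write $\bt$ for a list $t_1,\dots,t_n$
of indeterminates, and similarly $\bs$.

\subsection{Poisson algebras and cancellation}

A \emph{Poisson algebra} is a commutative algebra $A$ with a Lie bracket
$\{-,-\}$ that is a derivation in each argument. Its \emph{Poisson center} is the
subalgebra $\pcnt(A)=\{z\in A:\{z,A\}=0\}$. If $R$ is a commutative algebra, we
give $A\otimes R$ the $R$-bilinear extension of the bracket, so that
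$\pcnt(A\otimes R)=\pcnt(A)\otimes R$. This applies in particular to $A[\bt]$.
One calls $A$ \emph{strongly Poisson cancellative} if, for all $n\ge1$ and all
Poisson algebras $B$, a Poisson isomorphism
$A[t_1,\dots,t_n]\cong B[s_1,\dots,s_n]$ forces $A\cong B$ as Poisson algebras.
The case $n=1$ defines \emph{Poisson cancellative}.

We say that $A$ is \emph{connected graded} if $A=\bigoplus_{j\ge0}A_j$ is a graded
algebra with $A_0=\kk$ and there is an integer $e$, the \emph{degree of the
bracket}, such that $\{A_j,A_l\}\subseteq A_{j+l+e}$ for all $j,l$. Here $A_j=0$
for $j<0$. In this case $\pcnt(A)$ is a graded subalgebra.

\begin{lemma}[{cf.\ \cite[Lemma 3.5]{GWY}}]\label{lem.center}
If $A$ is a Poisson domain with nonzero bracket, then
$\Trdeg\pcnt(A)+2\le\Trdeg A$.
\end{lemma}
\begin{proof}
Choose $a,b$ with $\{a,b\}\ne0$. It suffices to show that they are algebraically
independent over $\pcnt(A)$. If not, take $0\ne F\in\pcnt(A)[X,Y]$ of least total
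degree with $F(a,b)=0$. Bracketing with $b$ and with $a$ gives
$F_X(a,b)\{a,b\}=F_Y(a,b)\{a,b\}=0$. By minimality the partial derivatives $F_X$
and $F_Y$ are zero. So $F$ is a nonzero constant, contrary to $F(a,b)=0$.
\end{proof}

\subsection{Poisson derivations}

A \emph{Poisson derivation} of $A$ is a linear map $\delta$ that is a derivation
for both the product and the bracket. It is \emph{locally nilpotent} if each
element of $A$ is killed by some power of $\delta$. The next lemma is the
classical slice theorem; compare \cite[Lemma 3.1]{BHHV}.

\begin{lemma}\label{lem.slice}
Let $\delta$ be a locally nilpotent Poisson derivation of $A$, and suppose that
$\delta(u)=1$ for some $u\in\pcnt(A)$. Then $A$ is the polynomial extension
$K[u]$ of the Poisson subalgebra $K=\ker\delta$.
\end{lemma}
\begin{proof}
If $\delta^{m+1}(a)=0$, then $c=\delta^m(a)/m!$ lies in $K$ and
$\delta^m(a-cu^m)=0$. Induction on $m$ gives $A=\sum_jKu^j$. The sum is direct,
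because $\delta^m$ sends $\sum_{j\le m}c_ju^j$, with $c_j\in K$, to $m!\,c_m$. The
bracket is $\kk[u]$-bilinear since $u$ is Poisson central.
\end{proof}

\subsection{Domains of transcendence degree one}

Let $R$ be a commutative domain. Comparing degrees shows that $R$ contains every
factor in $R[\bt]$ of a nonzero element of $R$, and also every element of $R[\bt]$
that is algebraic over $R$. We use these two facts without further comment.

\begin{lemma}\label{lem.divide}
Suppose that $\Trdeg R\le1$, and let $u,z\in R$ with $u\ne0$. Then
$z^mg(z)\in uR$ for some $m\ge0$ and some $g\in\kk[Y]$ with $g(0)\ne0$.
\end{lemma}
\begin{proof}
Take $0\ne F\in\kk[X,Y]$ with $F(u,z)=0$. After dividing $F$ by a power of $X$, we
may assume that $F(0,Y)\ne0$. Then $F(0,Y)=Y^mg(Y)$ with $g(0)\neq0$, and
$F(0,z)=F(0,z)-F(u,z)\in uR$.
\end{proof}

Our last lemma is cancellation for the affine line, due to Abhyankar, Eakin, and
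Heinzer \cite{AEH}. We recall the usual argument.

\begin{lemma}\label{lem.line}
If $P=\kk[x_0,\dots,x_n]$ is a polynomial extension $W[s_1,\dots,s_n]$ of a
subalgebra $W$, then $W$ is a polynomial ring in one variable over $\kk$.
\end{lemma}
\begin{proof}
We have $\Trdeg W=1$. Choose $v\in W\setminus\kk$ of least total degree in
$x_0,\dots,x_n$, normalized to vanish at the origin. All factors of $v$ lie in
$W$, so $v$ is irreducible, hence prime, in $P$. We show by induction on the
degree that every $w\in W$ lies in $\kk[v]$. We may assume that $w$ is nonzero and
vanishes at the origin. By Lemma \ref{lem.divide}, $v$ divides $w^mg(w)$ with
$g(0)\ne0$. It does not divide $g(w)$, which is nonzero at the origin, so it
divides $w$. The factor $w/v$ lies in $W$ and has smaller degree than $w$.
\end{proof}

\section{Cancellation of graded Poisson algebras}\label{sec.main}

We first prove the general theorem and then read off the cases in three
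variables.

\subsection{Poisson centers of transcendence degree at most one}

\begin{theorem}\label{thm.main}
Let $A$ be a connected graded Poisson domain with $\Trdeg\pcnt(A)\le1$. Then $A$
is strongly Poisson cancellative.
\end{theorem}
\begin{proof}
Use a given Poisson isomorphism to identify $C=A[\bt]=B[\bs]$, and put
$Z=\pcnt(A)$ and $W=\pcnt(B)$. The Poisson center of $C$ is the domain
\[
P=Z[\bt]=W[\bs].
\]
Let $Z_+=\bigoplus_{j>0}Z_j$ and $I=Z_+[\bt]$, an ideal of $P$. The maps
$\partial_i=\partial/\partial s_i$ are Poisson derivations of $C=B[\bs]$, and they
preserve $P$.

\smallskip
\emph{Case 1: $\partial_i(I)\subseteq I$ for all $i$.}
We claim that $Z\subseteq W$. It is enough to show that each nonzero homogeneous
$u\in Z_+$ lies in $W$. Given $u$, we have $I\neq0$, so we may choose
$0\ne w\in I$ of least total degree in $\bs$. Then $\partial_i(w)=0$ for all $i$,
that is, $w\in W$. For each homogeneous $z\in Z_+$, Lemma \ref{lem.divide} gives
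$z^mg(z)\in uZ$ with $g(0)\ne0$. The ideal $uZ$ is graded, so it contains the
homogeneous component $g(0)z^m$. Thus $I$ is contained in the radical of $uP$,
and $u$ divides a power of $w$ in $P=W[\bs]$. Hence $u\in W$, as claimed.

Since $\Trdeg W=\Trdeg P-n=\Trdeg Z$, the ring $W\subseteq Z[\bt]$ is algebraic
over $Z$, and so $W=Z$. Now $C=B\otimes_WW[\bs]=B\otimes_WW[\bt]$, which says that
the monomials in $\bt$ form a basis of $C$ over $B$. Therefore the Poisson
homomorphism $B\to C/\bt C\cong A$ is bijective.

\smallskip
\emph{Case 2: $\partial_i(I)\not\subseteq I$ for some $i$.}
By the Leibniz rule, $\partial_i(u)\notin I$ for some $u\in Z_d$ with $d>0$. So
there is a monomial $\bt^\nu$ whose coefficient in $\partial_i(u)\in Z[\bt]$ has a
nonzero component $c\in\kk$ in degree zero. For $a\in A$, let $D(a)\in A$ be the
coefficient of $\bt^\nu$ in $c^{-1}\partial_i(a)$. Because the $t$'s are Poisson
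central, $D$ is a Poisson derivation of $A$. Define a linear map $\delta:A\to A$
by letting $\delta(a)$, for $a\in A_j$, be the component of $D(a)$ in $A_{j-d}$.
Because the product and the bracket are homogeneous, $\delta$ is again a Poisson
derivation. It satisfies $\delta(u)=1$, and it is locally nilpotent since it
lowers degrees.

By Lemma \ref{lem.slice}, $A=K[u]$, whence $Z=\pcnt(K)[u]$. As $\Trdeg Z\le1$, the
ring $\pcnt(K)$ is algebraic over $\kk$. But an element of $Z\setminus\kk$ is
transcendental, as one sees from its top homogeneous component, so
$\pcnt(K)=\kk$. Thus $P=\kk[u,\bt]$ and $C=K\otimes P$. Lemma \ref{lem.line} gives
$W\cong\kk[u]$, and we obtain Poisson isomorphisms
\[
B\cong C/\bs C\cong K\otimes(P/\bs P)\cong K\otimes W\cong K[u]=A.\qedhere
\]
\end{proof}

Combining this with Lemma \ref{lem.center} gives the following.

\begin{corollary}\label{cor.three}
A connected graded Poisson domain with nonzero bracket and transcendence degree
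at most three is strongly Poisson cancellative.
\end{corollary}

\subsection{Quadratic brackets and Veronese subalgebras}

A bracket on $A=\kk[x,y,z]$ is \emph{quadratic} if it has degree $0$ for the
standard grading. The \emph{$d$th Veronese subalgebra}
$A^{(d)}=\bigoplus_{j\ge0}A_{dj}$ is then a Poisson subalgebra, and $A^{(1)}=A$.

\begin{corollary}\label{cor.veronese}
If $A=\kk[x,y,z]$ has a nonzero quadratic bracket, then $A^{(d)}$ is strongly
Poisson cancellative for every $d\ge1$.
\end{corollary}
\begin{proof}
After permuting the variables, $\{x,y\}\ne0$. Then
$\{x^d,y^d\}=d^2x^{d-1}y^{d-1}\{x,y\}\ne0$, so Corollary \ref{cor.three} applies
to $A^{(d)}$.
\end{proof}

\subsection{Kostant--Kirillov brackets}

For a Lie algebra $\fg$, the \emph{Kostant--Kirillov bracket} is the Poisson
bracket on the symmetric algebra $S(\fg)$ that extends the Lie bracket of $\fg$.

\begin{corollary}\label{cor.lie}
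If $\fg$ is non-abelian and $\dim\fg\le3$, then $S(\fg)$ is strongly Poisson
cancellative.
\end{corollary}
\begin{proof}
The bracket is nonzero and has degree $-1$ for the standard grading, and
$\Trdeg S(\fg)=\dim\fg$. Apply Corollary \ref{cor.three}.
\end{proof}

This completes the proof of Theorem \ref{thm.intro}.

\section{Remarks and questions}\label{sec.questions}

The proof of Theorem \ref{thm.main} has an associative counterpart. It gives the
connected graded case of \cite[Conjecture 0.4(1)]{TVZ}, and it removes the
hypotheses on global dimension from \cite[Theorem 0.3]{TVZ}.

\begin{proposition}
Let $A$ be a connected graded prime associative algebra whose center has
transcendence degree (equivalently, Gelfand--Kirillov dimension) at most one. If
$A[\bt]\cong B[\bs]$ for an algebra $B$, then $A\cong B$.
\end{proposition}
\begin{proof}
In the proofs of Lemma \ref{lem.slice} and Theorem \ref{thm.main}, delete the word
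``Poisson'' and all references to the bracket. Commutativity and the absence of
zero divisors were used only inside the center $P=Z[\bt]$ of $C$, which is a
domain because $A$ is prime.
\end{proof}

Corollary \ref{cor.three} also reaches brackets that are neither linear nor
quadratic.

\begin{example}
Give $x,y,z$ positive integer weights, and let $\Omega\in\kk[x,y,z]$ be
nonconstant and weighted homogeneous. The Jacobian bracket $\{x,y\}=\Omega_z$,
$\{y,z\}=\Omega_x$, $\{z,x\}=\Omega_y$ is nonzero of degree
$\deg\Omega-\deg(xyz)$. Hence it makes $\kk[x,y,z]$ strongly Poisson cancellative.
\end{example}

For arbitrary $\Omega$ this is \cite[Question 8.4]{GW}. Our argument needs the
grading, above all to make $\delta$ locally nilpotent, so it leaves the following
unanswered.

\begin{question}
Is $\kk[x,y,z]$ Poisson cancellative for every nonzero bracket, homogeneous or
not?
\end{question}

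Finally, Theorem \ref{thm.main} requires some bound on the Poisson center. The
recent preprint \cite{OAI} presents a complex affine algebra
$R\not\cong\mathbb C[x_1,\dots,x_4]$ with $R[s]\cong\mathbb C[x_0,\dots,x_4]$. Let
$K=\mathbb C[x,y]$ with $\{x,y\}=xy$, so that $\pcnt(K)=\mathbb C$. As in the
tensor product construction of \cite[Section 3]{GW}, the quadratic Poisson
algebra $K[x_1,\dots,x_4]$ and the Poisson algebra $K\otimes R$ have
non-isomorphic Poisson centers but become isomorphic after a variable is
adjoined. Given that example, the bound cannot be raised to four. The bound three
would include cancellation for affine $3$-space.

\begin{question}
Does Theorem \ref{thm.main} remain true when $\Trdeg\pcnt(A)=2$?
\end{question}

\begin{thebibliography}{9}

\bibitem{AEH}
S.~S. Abhyankar, P.~Eakin, and W.~Heinzer,
\emph{On the uniqueness of the coefficient ring in a polynomial ring},
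J. Algebra \textbf{23} (1972), 310--342.

\bibitem{BHHV}
J.~Bell, M.~Hamidizadeh, H.~Huang, and H.~Venegas,
\emph{Noncommutative analogues of a cancellation theorem of Abhyankar, Eakin, and
Heinzer}, arXiv:1909.04023.

\bibitem{BZ}
J.~Bell and J.~J. Zhang,
\emph{Zariski cancellation problem for noncommutative algebras},
arXiv:1601.04625.

\bibitem{GW}
J.~Gaddis and X.~Wang,
\emph{The Zariski cancellation problem for Poisson algebras},
arXiv:1904.05836.

\bibitem{GWY}
J.~Gaddis, X.~Wang, and D.~Yee,
\emph{Cancellation and skew cancellation for Poisson algebras},
arXiv:2108.11709.

\bibitem{HTW}
H.~Huang, X.~Tang, and X.~Wang,
\emph{A survey on Zariski cancellation problems for noncommutative and Poisson
algebras}, arXiv:2304.05914.

\bibitem{OAI}
OpenAI,
\emph{An explicit failure of complex affine-space cancellation},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{TVZ}
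X.~Tang, H.~J. Venegas Ram\'irez, and J.~J. Zhang,
\emph{Cancellation problem for AS-regular algebras of dimension three},
Pacific J. Math. \textbf{312} (2021), 233--256; arXiv:1904.07281.

\end{thebibliography}

\end{document}
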